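\documentclass{article}
\usepackage{amsthm,amsmath,amssymb,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\epsilon}
\newcommand{\oP}{o_{\mathbb{P}}}

\begin{document}

\title{\textbf{The logarithmic law of sample correlation matrices:\\ the exact threshold and the limit laws beyond it}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\bR$ be the sample correlation matrix of a $p\times n$ array of independent copies of $\xi$, where $p\le n$ and $p/n\to\gamma\in(0,1]$. With no prior assumption on $\xi$, we find the exact condition for the universal logarithmic law of $\det\bR$. When $n-p\le n^{1-c}$, it is $\E\xi=0$ together with $x^3\PP(|\xi|>x)=o((\log x)^{1/4})$. We also give an infinitely divisible approximation to the law of $\log\det\bR$ for every centered $\xi$ with a finite moment of some order larger than two. It yields a non-universal central limit theorem for every tail index $\alpha\in(2,3)$, including the square case, and a non-Gaussian limit at the critical index $\alpha=3$ when $\gamma<1$.
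\end{abstract}

\section{Introduction}
The squared determinant of a Gaussian matrix factorizes into independent chi-square variables, so its logarithm is asymptotically normal. Girko \cite{Girko} proposed the method of perpendiculars to extend this logarithmic law to other entries. The law was proved by Nguyen and Vu \cite{NV} for subexponential entries and by Bao, Pan and Zhou \cite{BPZ} under a fourth moment. Liu, Shao, Shi and Xu \cite{LSSX} recently showed that first its center and then its scale break down within logarithmic factors of the fourth moment condition.

Normalizing the rows makes the determinant much less sensitive to large entries. We work in the following setting.
\begin{assumption}
The entries of $\mathbf X\in\mathbb R^{p\times n}$ are independent copies of a fixed random variable $\xi$ with $\PP(\xi\ne0)>0$. Moreover, $p=p_n\le n$ and $p/n\to\gamma\in(0,1]$.
\end{assumption}
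Let $\bx_1,\dots,\bx_p$ be the rows of $\mathbf X$, and put $\by_i=\bx_i/\|\bx_i\|$, with $\by_i=0$ if $\bx_i=0$. The sample correlation matrix is $\bR=(\by_i^\top\by_j)_{i,j\le p}$. Set
\[
\mu_n=\Big(p-n+\frac12\Big)\log\Big(1-\frac{p-1}n\Big)-(p-1)+\frac pn,\qquad
\sigma_n^2=-2\log\Big(1-\frac{p-1}n\Big)-\frac{2p}n .
\]
Then $1\lesssim\sigma_n^2\le2\log n$. The universal logarithmic law is the statement
\begin{equation}\label{law}
\frac{\log\det\bR-\mu_n}{\sigma_n}\stackrel d\to N(0,1).
\end{equation}
Under a fourth moment it is due to Gao, Han, Pan and Yang \cite{GHPY} for $\gamma<1$ and to Parolya, Heiny and Kurowicka \cite{PHK} for $\gamma\le1$. Heiny and Parolya \cite{HP} proved it for $\gamma<1$ and symmetric, regularly varying $\xi$ of index $\alpha\in(3,4)$. For regularly varying $\xi$, Li, Pan, Xie and Zhou \cite{LPXZ} identified $x^3\PP(|\xi|>x)\to0$ as the necessary and sufficient condition for the universal central limit theorem (CLT) of linear spectral statistics.

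The work closest to ours is that of Li, Liu, Xie and Zhou \cite{LLXZ}. For centered, regularly varying $\xi$, they obtained the logarithmic law for all $\gamma\le1$ under the same tail condition. When $n-p\le n^{1-c}$ they relaxed it to $x^3\PP(|\xi|>x)=O((\log x)^{1/4-\mathfrak c})$ with $\mathfrak c>0$, and they expected this to be nearly optimal. For heavier tails, the fluctuations of $\operatorname{tr}\bR^2$ were found by Chen, Pan and Wang \cite{CPW} and by Heiny, Hu and Seo \cite{HHS}; the latter also found a Poisson-type limit at a critical growth rate of $p$. We know of no such result for the determinant. This leaves two questions: \textit{where exactly does \eqref{law} stop, and what replaces it?}

Our first theorem answers the first question. It assumes no moments, symmetry or regular variation of $\xi$.

\begin{theorem}\label{thm1}
Suppose that $\sigma_n\asymp\mathcal L(n)$ for a slowly varying function $\mathcal L$. Then \eqref{law} holds if and only if
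\begin{equation}\label{cond}
n^{3/2}\,\PP(|\xi|>\sqrt n)=o(\sigma_n^{1/2})\qquad\text{and}\qquad\E\xi=0.
\end{equation}
In particular, the tail condition is $x^3\PP(|\xi|>x)\to0$ if $\gamma<1$, and it is
\[
x^3\,\PP(|\xi|>x)=o\big((\log x)^{1/4}\big)
\]
if $0\le n-p\le n^{1-c}$ for some $c>0$.
\end{theorem}

\begin{remark}
Intermediate regimes are covered too: for $n-p\asymp n/\log n$ the threshold is $(\log\log x)^{1/4}$. The proof also shows that $\E\xi=0$ and $x^3\PP(|\xi|>x)\to0$ imply \eqref{law} with no assumption on $\sigma_n$. The centering printed in \cite{LLXZ} is $\mu_n-1$. This makes no difference when $\gamma=1$. When $\gamma<1$ the correct centering is $\mu_n$, which agrees with that of \cite{HP} up to $o(1)$.
\end{remark}

For the second question, let $\E\xi^2=1$, let $q=(\xi^2-1)/(n+\xi^2-1)$, and let $q'$ be an independent copy of $q$. Define
\begin{gather*}
\nu_n=\tfrac12np^2\,\PP\big(\log(1-qq')\in\cdot\,\big),\qquad b_n=\int(e^x-1-x)\dd\nu_n,\\
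\eps=\eps_n=\E\min(\xi^2,\xi^4/n),\qquad s_n^2=\sigma_n^2+n\eps^2.
\end{gather*}
The measure $\nu_n$ describes the jumps of $\log\det\bR$ caused by two large entries in the same column.

\begin{theorem}\label{thm2}
Suppose that $\E\xi=0$, $\E\xi^2=1$ and $\E|\xi|^{2+\eta}<\infty$ for some $\eta>0$. Then $\PP(\det\bR>0)\to1$, and there are deterministic numbers
\begin{equation}\label{an}
a_n=\mu_n-b_n+O(n\eps^3\log^4n)
\end{equation}
such that, for every $\theta\in\mathbb R$,
\[
\E\big[e^{\ii\theta(\log\det\bR-a_n)/s_n};\ \det\bR>0\big]-e^{\Lambda_n(\theta)}\to0,
\]
where
\[
\Lambda_n(\theta)=-\frac{\theta^2\sigma_n^2}{2s_n^2}+\int\Big(e^{\ii\theta x/s_n}-1-\frac{\ii\theta x}{s_n}\Big)\dd\nu_n .
\]
\end{theorem}

For regularly varying tails the limit can be computed. Let $\nu^{(\alpha)}$ be the image of the measure $\frac{\alpha^2}4(uv)^{-1-\alpha/2}\dd u\dd v$ on $(0,\infty)^2$ under the map $(u,v)\mapsto\log\frac{1+u+v}{(1+u)(1+v)}$. Put
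\[
\mathfrak b_\alpha=\int(e^x-1-x)\dd\nu^{(\alpha)},\qquad \mathfrak v_\alpha=\int x^2\dd\nu^{(\alpha)},\qquad
\lambda_n=\tfrac12np^2\,\PP(|\xi|>\sqrt n)^2 .
\]

\begin{theorem}\label{thm3}
Let $\E\xi=0$ and $\E\xi^2=1$, and let $\PP(|\xi|>x)$ be regularly varying with index $-\alpha$, where $\alpha\in(2,3]$. Then $0<\mathfrak b_\alpha,\mathfrak v_\alpha<\infty$, and the following hold.
\begin{itemize}
\item[(i)] If $\gamma=1$ or $\lambda_n\to\infty$, and in particular if $\alpha<3$, then
\[
\frac{\log\det\bR-a_n}{\sqrt{\sigma_n^2+\mathfrak v_\alpha\lambda_n}}\stackrel d\to N(0,1),\qquad \mu_n-a_n\sim\mathfrak b_\alpha\lambda_n .
\]
For $\alpha>5/2$ one may take $a_n=\mu_n-b_n$.
\item[(ii)] If $\gamma<1$ and $x^3\PP(|\xi|>x)\to c\in(0,\infty)$, then $\log\det\bR-\mu_n$ converges in distribution to the non-Gaussian law with characteristic function
\[
\exp\Big\{\theta^2\big(\log(1-\gamma)+\gamma\big)+\frac{\gamma^2c^2}2\int\big(e^{\ii\theta x}-1-\ii\theta(e^x-1)\big)\dd\nu^{(3)}\Big\}.
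\]
\end{itemize}
\end{theorem}

\begin{remark}
If $p=n$ and $\PP(|\xi|>x)\sim x^{-3}(\log x)^\beta$, the universal center fails from $\beta=1/4$ on, and the universal scale fails from $\beta=1/2$ on. This parallels the two transitions found in \cite{LSSX} for unnormalized matrices. For $2<\alpha\le5/2$ we evaluate $a_n$ only to the accuracy \eqref{an}; in (i) it can always be replaced by a median of $\log\det\bR$. For $\alpha\le2$, Theorem \ref{thm1} shows that \eqref{law} fails, but we do not identify a limit.
\end{remark}

Section \ref{outline} outlines the argument and Section \ref{proof} proves the theorems. The appendices contain the proofs of three lemmas.

\textbf{Notation}. The constants $C,c>0$, and those implied by $\lesssim$, $\asymp$ and $O(\cdot)$, may depend on the law of $\xi$ and on $\eta,\gamma,\theta$, but not on $n$ or on the row index. We always take $n$ large. A quantity is \emph{negligible} if it is $O(n^{-K})$ for every $K$. An event holds \emph{with high probability} if its complement has negligible probability. We write $\E_i$ for the expectation given $\bx_1,\dots,\bx_i$. Whenever a row index $i$ is present, $m=n-i$.

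\section{Outline of the proof}\label{outline}
Most of the work goes into Theorem \ref{thm2}. As in \cite{Girko,NV,BPZ,HP,LLXZ}, we write the determinant as a product of quadratic forms, split each form into its diagonal and off-diagonal parts, and compare the last rows with Gaussian ones. The truncations and spectral estimates of \cite{LLXZ} are replaced by three ideas.
\begin{itemize}
\item[(i)] \textit{A one-sided bound for the projections.} One new row can raise a normalized diagonal entry of the projection by a factor of at most $m/(m-1)$, however heavy its tails are. A martingale argument then gives an asymptotically sharp upper bound down to $m=\log^8n$.
\item[(ii)] \textit{An expansion in the number of large entries.} The diagonal part has jumps of order one, so we do not expand its logarithm in a Taylor series. We apply Lindeberg's telescoping to second order, along a row and then along a column.
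\item[(iii)] \textit{Concentration of the drift.} The drift has the order of the variance of the jumps, which may far exceed their standard deviation. We control its fluctuation by the Efron--Stein inequality.
\end{itemize}

Let $\bP_i$ be the orthogonal projection onto $\{\bx_1,\dots,\bx_i\}^\perp$. With $\bx=\bx_{i+1}=(x_k)_{k\le n}$ and $w_{i,k}=nP_{i,kk}/m$, put
\[
S_i=\frac1n\sum_kx_k^2,\quad S_i^w=\frac1n\sum_kw_{i,k}x_k^2,\quad V_i=\frac1m\sum_{k\ne l}P_{i,kl}x_kx_l,\quad A_i=\frac{\bx^\top\bP_i\bx}m=S_i^w+V_i .
\]
Let $M=\lceil\log^8n\rceil$ and $p_0=\min(p,n-M)$. When $\det\bR>0$, the method of perpendiculars gives
\begin{equation}\label{decomp}
\log\det\bR=\sum_{i=0}^{p-1}\log\frac mn+\sum_{i<p_0}\log\frac{S_i^w}{S_i}+\sum_{i<p_0}\log\frac{A_i}{S_i^w}+\sum_{p_0\le i<p}\log\frac{A_i}{S_i}.
\end{equation}
By Stirling's formula for $n!$ and $\Gamma(n-p+1)$,
\begin{equation}\label{stirling}
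\sum_{i=0}^{p-1}\log\frac mn=\mu_n+\frac{\sigma_n^2}2+O\Big(\frac1{n-p+1}\Big)=\mu_n+\frac{\sigma_n^2}2+o(\sigma_n).
\end{equation}
Fix a smooth function $\ell$ on $[0,\infty)$ with $\ell'>0$ and $\ell=\log$ on $[1/2,\infty)$. Put
\[
H_i=\ell(S_i^w)-\ell(S_i),\qquad\zeta_i=V_i+H_i-\E_iH_i .
\]
In view of \eqref{decomp} and \eqref{stirling}, Theorem \ref{thm2} follows from four steps.
\begin{itemize}
\item[(i)] Warm up. With high probability, $H_i=\log(S_i^w/S_i)$ and $\max_kw_{i,k}\le1+o(1)$ for all $i<p_0$. We modify $\bP_i$ on the exceptional event.
\item[(ii)] Opening. For some deterministic $a_n$ satisfying \eqref{an},
\begin{equation}\label{step2}
\sum_{i<p_0}\E_iH_i=a_n-\mu_n+\oP(s_n).
\end{equation}
\item[(iii)] Mid game.
\begin{gather}
\sum_{i<p_0}\log\frac{A_i}{S_i^w}=\sum_{i<p_0}V_i-\frac{\sigma_n^2}2+\oP(s_n),\label{step3a}\\
\E\exp\Big(\frac{\ii\theta}{s_n}\sum_{i<p_0}\zeta_i\Big)-e^{\Lambda_n(\theta)}\to0.\label{step3b}
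\end{gather}
\item[(iv)] End game. We have $\PP(\det\bR>0)\to1$, and the last sum in \eqref{decomp} is $\oP(\sigma_n)$.
\end{itemize}

\section{Proof of the main results}\label{proof}

\subsection{Preliminaries}
The hypotheses of Theorem \ref{thm2} are in force through Section \ref{end}. We may take $\eta<1$. Put $\rho=1+\eta/2$ and $\rho'=\rho/(\rho-1)>3$. For a vector $\bx=(x_k)$ of independent copies of $\xi$, write $t_k=x_k^2/n$ and $\tau_k=t_k-1/n$. Generic copies are denoted by $t$, $\tau$ and $\tau'$, so that $q=\tau/(1+\tau)$. Let $\omega(u)=\min(|u|,u^2)$. Then $\eps=n\E\omega(t)$, and
\begin{equation}\label{eps}
n^{-1}\lesssim\eps\lesssim n^{-\eta/2},\qquad n\E\omega(\tau)\lesssim\eps,\qquad n\E[\omega(\tau)\log^2(e+|\tau|)]\lesssim\bar\eps:=\eps\log^2n .
\end{equation}
For the last bound, split at $|\tau|=n^{4/\eta}$. Since $\E\tau=0$, Taylor's formula gives
\begin{equation}\label{taylor}
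|\E g(\tau)-g(0)|\le2\,\E\big[\omega(\tau)\sup_u(|g'(u)|+|g''(u)|)\big],
\end{equation}
where $u$ runs between $0$ and $\tau$. Applying this to the function $\sqrt{1+u^2}-1$, one summand at a time, we obtain
\begin{equation}\label{sum}
\E\,\omega\Big(\sum_{k\le n}w_k\tau_k\Big)\lesssim\eps\qquad\text{for }w\in[0,2]^n.
\end{equation}
We also use
\begin{equation}\label{logineq}
\Big|\log\frac{1+wu}{1+u}\Big|\le2|w-1|\,|\log(1+u)|,\qquad0\le w\le2,\quad u\ge-1/n.
\end{equation}
This follows from concavity in $w$ when $u\ge0$, and from the mean value theorem when $u<0$. Taking $w=1/(1+\tau')$ gives
\begin{equation}\label{qq}
1-qq'=\frac{1+\tau/(1+\tau')}{1+\tau},\qquad|\log(1-qq')|\lesssim|\log(1+\tau)\log(1+\tau')|.
\end{equation}
The measure $\nu_n$ is supported in $(-\infty,1]$, so \eqref{eps} and \eqref{qq} imply
\begin{equation}\label{nu}
b_n+\int(x^2+|x|^3)\dd\nu_n\lesssim n\eps^2 .
\end{equation}
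The following standard estimates are proved in Appendix \ref{appA}.

\begin{lemma}\label{quad}
Let $\bP$ be a deterministic orthogonal projection of rank $m\ge1$. Put $A=\bx^\top\bP\bx/m$ and $V=m^{-1}\sum_{k\ne l}P_{kl}x_kx_l$. For every unit vector $\mathbf u$ and every $w\in[0,2]^n$,
\begin{gather*}
\E|\mathbf u^\top\bx|^{2\rho}\le C,\qquad\E|V|^{2\rho}\le Cm^{-\rho},\qquad\E|A-1|^\rho\le Cm^{1-\rho},\\
\PP(A<1/2)\le Ce^{-cm},\qquad\PP\Big(\sum_kw_k\tau_k<-1/2\Big)\le e^{-cn}.
\end{gather*}
\end{lemma}

\subsection{Warm up: Flat projections}
\begin{lemma}\label{flat}
There is $\kappa>0$ such that, with high probability, for all $i\le p_0$ the matrix $\bP_i$ has rank $m$ and $\max_kw_{i,k}\le1+m^{-\kappa}$.
\end{lemma}
\begin{proof}
By Lemma \ref{quad} and induction on $i$, with high probability $A_i\ge1/2$ for all $i<p_0$, and the ranks are as stated. Fix $k$. If $\bP_i$ has rank $m$ and $P_{i,kk}>0$, put
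\[
Z=\frac{(\bP_i\bx_{i+1})_k}{\sqrt{P_{i,kk}}},\qquad\beta_i=\frac{\min(Z^2,m^{1/4})}{\max(A_i,1)}.
\]
Otherwise put $\beta_i=1$. Given the first $i$ rows, $Z$ is the scalar product of $\bx_{i+1}$ with a unit vector. Lemma \ref{quad} and H\"older's inequality therefore give
\[
\E_i\beta_i\ge1-\E_i(Z^2-m^{1/4})_+-\E_i[Z^2\min(1,|A_i-1|)]\ge1-Cm^{-c}.
\]
On the high probability event above, $\bP_{i+1}=\bP_i-\bP_i\bx_{i+1}\bx_{i+1}^\top\bP_i/(mA_i)$. Hence
\[
w_{i+1,k}=w_{i,k}\,\frac m{m-1}\Big(1-\frac{Z^2}{mA_i}\Big)\le w_{i,k}\exp\Big(\frac1{m-1}-\frac{\beta_i}m\Big),
\]
and the resulting inequality is trivial if $P_{i,kk}=0$. As $w_{0,k}=1$, we get
\[
\log w_{i,k}\le Cm^{-c}+\sum_{j<i}\frac{\E_j\beta_j-\beta_j}{n-j}.
\]
The increments of this martingale are bounded by $(n-j)^{-3/4}$. By Azuma's inequality, it exceeds $m^{-1/8}$ with probability at most $\exp(-m^{1/4}/4)$. This is negligible for $m\ge M$, and a union bound over $i$ and $k$ finishes the proof.
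\end{proof}

Call a projection $\bP$ of rank $m$ \emph{flat} if the vector $w=(nP_{kk}/m)_k$ belongs to the convex set
\[
\mathcal W_m=\Big\{w\in[0,1+m^{-\kappa}]^n:\ \sum_kw_k=n\Big\}.
\]
For such $w$, write $z_k=w_k-1$ and $D(w)=n^{-1}\sum_kz_k^2\le1$. Since $\sum_kz_k=0$,
\begin{equation}\label{l1}
n^{-1}\sum_k|z_k|\le2m^{-\kappa}.
\end{equation}
We adopt the following convention for $i<p_0$. If $\bP_i$ is not flat of rank $m$, we replace it in the definitions of $w_i,S_i^w,V_i,A_i$ by a fixed rank $m$ projection with constant diagonal, which exists by the Schur--Horn theorem. Thus $w_i\in\mathcal W_m$ always, and we put $D_i=D(w_i)$. With high probability nothing has changed and $A_i,S_i^w,S_i\ge1/2$ for all $i<p_0$. In that case $H_i=\log(S_i^w/S_i)$.

\subsection{Opening: The diagonal part}
Call $F\in C^4(\mathbb R;\mathbb C)$ \emph{admissible} if $F(0)=F'(0)=0$ and $|F^{(j)}(x)|\le C(1+e^x)$ for $j=2,3,4$. The function may depend on $n$, but $C$ may not. Define
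\[
\psi_F(r)=n\,\E F\Big(\log\frac{1+\tau/r}{1+\tau}\Big),\qquad1/2\le r\le\infty.
\]
The argument of $F$ is at most $\log2$ and obeys \eqref{logineq}. Its $j$-th derivative in $r$ has modulus $(j-1)!\,|(r+\tau)^{-j}-r^{-j}|\lesssim r^{-j}\min(1,|\tau|)$. By the chain rule and \eqref{eps},
\begin{equation}\label{psi}
|\psi_F^{(j)}(r)|\lesssim\eps r^{-j}\quad(0\le j\le4),\qquad|\psi_F(1/w)|\lesssim\eps(w-1)^2 .
\end{equation}
We first average over the new row.

\begin{lemma}\label{row}
Let $w\in\mathcal W_m$, $S^w=\sum_kw_kt_k$, $S=\sum_kt_k$ and $H=\ell(S^w)-\ell(S)$. For admissible $F$,
\[
\E F(H)=\frac1n\sum_k\psi_F(1/w_k)+O\big(\bar\eps^2D(w)\big).
\]
In particular, $\E H^2\lesssim\eps D(w)$.
\end{lemma}
\begin{proof}
Put $h(a,b)=\ell(a)-\ell(b)$ and $f=F\circ h$, and define
\[
\Sigma_k=(1,1)+\sum_{l\le k}\tau_l(w_l,1),\qquad\partial_k=w_k\partial_a+\partial_b,\qquad L_kf(y)=\E f\big(y+\tau(w_k,1)\big)-f(y).
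\]
Then $\Sigma_n=(S^w,S)$ and $f(1,1)=0$. Telescoping twice gives
\begin{equation}\label{tele}
\E F(H)=\sum_kL_kf(1,1)+\sum_{l<k}\E L_lL_kf(\Sigma_{l-1}).
\end{equation}
The first sum is the claimed main term.

Every point used below has the form $(a,b)=(1,1)+\sum_ju_j(w_j,1)$ with $u_j\ge-1/n$. At such points $b\ge0$ and $0\le a\le1+2b$, so $h\le C$. We have $\ell'(u)\asymp(1+u)^{-1}$ and $|\ell^{(j+1)}|\lesssim\ell'$ for $j\le4$. Consequently
\[
|h(a,b)|\asymp\Big|\log\frac{1+a}{1+b}\Big|,\qquad|\ell^{(j)}(a)-\ell^{(j)}(b)|\lesssim|h(a,b)|.
\]
Let $\partial$ be a product of $j\in\{1,\dots,4\}$ factors from $\{\partial_k,\partial_l\}$. Then $\partial h=\pi\ell^{(j)}(a)-\ell^{(j)}(b)$, where $\pi$ is the corresponding product of $w_k$'s and $w_l$'s. So $|\partial h|\lesssim\min(1,|h|+|z_k|+|z_l|)$. As $|F'(h)|\lesssim|h|$, the chain rule gives
\begin{equation}\label{df}
|\partial f|\lesssim h^2+z_k^2+z_l^2 .
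\end{equation}
Next, write $\frac{1+a+w_ku}{1+b+u}=\frac{1+a+w_ku}{1+b+w_ku}\cdot\frac{1+b+w_ku}{1+b+u}$ and apply \eqref{logineq} to the second factor. This gives
\begin{equation}\label{shift}
|h(y+u(w_k,1))|\lesssim|h(y)|+|z_k|\log(e+|u|),\qquad u\ge-1/n.
\end{equation}
The operator $L_k$ commutes with $\partial_l$. Applying \eqref{taylor} once and then twice, with \eqref{eps}, \eqref{df} and \eqref{shift}, we obtain
\[
|L_kf|\lesssim\frac{\bar\eps}n(h^2+z_k^2),\qquad|L_lL_kf|\lesssim\frac{\bar\eps^2}{n^2}(h^2+z_k^2+z_l^2).
\]
For $F(x)=x^2$ the first bound gives $\E h(\Sigma_k)^2\le(1+C\bar\eps/n)\E h(\Sigma_{k-1})^2+C\bar\eps z_k^2/n$. Hence $\E h(\Sigma_k)^2\lesssim D(w)$ for all $k$. The second bound now shows that the double sum in \eqref{tele} is $O(\bar\eps^2D(w))$. The last assertion follows from \eqref{psi}.
\end{proof}

The next lemma averages over the earlier rows. It is proved in Appendix \ref{appB}.

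\begin{lemma}\label{profile}
Let $\psi$ be bounded by $C$ on $[1/2,\infty]$ and of class $C^4$ on $[1/2,\infty)$. Suppose that $\psi(1)=\psi'(1)=0$ and $|\psi^{(j)}(r)|\le Cr^{-j}$ for $j\le4$. For $i<p_0$ put
\[
\Delta_i=\frac1n\sum_k\psi(1/w_{i,k})-i\,\E\psi(1+\tau).
\]
Then
\[
\E D_i\lesssim\eps+\frac1m,\qquad|\E\Delta_i|\lesssim\eps^2+\sqrt{\frac\eps m}+\frac1m,\qquad\E|\Delta_i|\lesssim\eps^{3/2}+\sqrt{\frac\eps m}+\frac1m .
\]
\end{lemma}

By \eqref{psi}, the lemma applies to $\psi_F/\eps$. By \eqref{qq}, $\E\psi_F(1+\tau)=2p^{-2}\int F\dd\nu_n$, which is $O(\eps^2/n)$. Therefore
\[
\sum_{i<p_0}i\,\E\psi_F(1+\tau)=\int F\dd\nu_n+O(M\eps^2).
\]
We sum the errors of Lemmas \ref{row} and \ref{profile}, using $\sqrt n\,\eps\le s_n$, $s_n\gtrsim1$ and $\eps\lesssim n^{-\eta/2}$. For admissible $F$ this yields
\begin{align}
\sum_{i<p_0}\E F(H_i)&=\int F\dd\nu_n+O(n\eps^3\log^4n)+o(s_n),\label{Fmean}\\
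\sum_{i<p_0}\E_iF(H_i)&=\int F\dd\nu_n+\oP(s_n^2).\label{Fcond}
\end{align}

Write $\Phi(w)=\E H$ in the setting of Lemma \ref{row}, so that $\E_iH_i=\Phi(w_i)$. By exchangeability, $\E[S^w/S\mid S>0]=1$. The variables $e^H$ and $S^w/S$ are bounded and agree with high probability. So, up to a negligible error, $\Phi(w)=-\E F_0(H)$ for the admissible function $F_0(x)=e^x-1-x$. In particular,
\begin{equation}\label{Phi}
|\Phi(w)|\lesssim\eps D(w)+n^{-2}.
\end{equation}
Moreover, \eqref{Fmean} gives $\sum_{i<p_0}\E H_i=a_n-\mu_n+o(s_n)$ for some $a_n$ satisfying \eqref{an}. The next lemma therefore completes the proof of \eqref{step2}.

\begin{lemma}
For $i<p_0$ we have $\operatorname{Var}\Phi(w_i)\lesssim n\eps^2m^{-2-2c}$. Hence $\sum_{i<p_0}\Phi(w_i)$ has standard deviation $O(\sqrt n\,\eps M^{-c})=o(s_n)$.
\end{lemma}
\begin{proof}
Given $w\in\mathcal W_m$, choose $l$ with $w_l\ge1$. Let $S^*$ be $S^w$ with $t_k$ and $t_l$ exchanged. Then $S^w\ge t_l$, $S^*\ge t_k$ and $S^w-S^*=(w_k-w_l)(t_k-t_l)$. Since $|\ell''(u)|\lesssim(1+u)^{-2}$,
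\begin{align*}
\Big|\frac{\partial\Phi}{\partial w_k}-\frac{\partial\Phi}{\partial w_l}\Big|&=\frac12\big|\E(t_k-t_l)\big(\ell'(S^w)-\ell'(S^*)\big)\big|\\
&\lesssim|w_k-w_l|\,\E\frac{(t_k-t_l)^2}{(1+t_k)(1+t_l)}\lesssim\frac\eps n(|z_k|+m^{-\kappa}).
\end{align*}
For $w,w'\in\mathcal W_m$, the coordinates of $w-w'$ sum to zero. Integrating along the segment between them gives
\begin{equation}\label{lip}
|\Phi(w)-\Phi(w')|\lesssim\frac\eps n\sum_kg_k|w_k-w_k'|,\qquad g_k=|z_k|+|z_k'|+m^{-\kappa}\le3.
\end{equation}

Let $i\ge1$ and $w=w_i$, and obtain $w'$ by resampling $\bx_i$. With high probability, $\bP_i=\bP_{i-1}-\mathbf u\mathbf u^\top$ for a unit vector $\mathbf u$ with
\[
u_k^2=\frac{(\bP_{i-1}\bx_i)_k^2}{(m+1)A_{i-1}}\le\frac{4Z_k^2}n,\qquad Z_k=\frac{(\bP_{i-1}\bx_i)_k}{\sqrt{P_{i-1,kk}}}.
\]
Here $0/0=0$, and $\E|Z_k|^{2\rho}\le C$. The same holds after resampling, with $\mathbf u'$ and $Z_k'$. On this event the right side of \eqref{lip} is at most $\eps\Xi/m$, where $\Xi=\sum_kg_k(u_k^2+u_k'^2)\le6$. By H\"older's inequality and \eqref{l1},
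\[
\Xi^2\le6\,\Xi\lesssim m^{-\kappa/\rho'}\Big(\frac1n\sum_k\big(|Z_k|^{2\rho}+|Z_k'|^{2\rho}\big)\Big)^{1/\rho}.
\]
As $\Phi$ is bounded, it follows that $\E(\Phi(w)-\Phi(w'))^2\lesssim\eps^2m^{-2-\kappa/\rho'}$. Finally, $w_i$ is a symmetric function of $\bx_1,\dots,\bx_i$, so the Efron--Stein inequality bounds the variance by $i/2$ times this expectation.
\end{proof}

\subsection{Mid game: Martingale limit theorem}
All sums and products over $i$ in this subsection run over $0\le i<p_0$. Two estimates separate $V_i$ from the diagonal part. First, if $0\le W_i\le1$ and $\E_iW_i^2\lesssim\eps$, then H\"older's inequality and Lemma \ref{quad} give
\begin{equation}\label{holder}
\sum_i\E_i[V_i^2W_i]\lesssim\eps^{1/\rho'}\sum_i\frac1m=o(1).
\end{equation}
The second estimate takes the place of a symmetry assumption.

\begin{lemma}\label{decor}
If $f$ and its derivatives of orders one and two are bounded by $C$ on $[0,\infty)^2$, then $\sum_i|\E_i[V_if(S_i^w,S_i)]|=o(s_n)$, with a deterministic bound.
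\end{lemma}
\begin{proof}
Fix $k\ne l$, and regard $f$ as a function $\tilde f(t_k,t_l)$ with the other entries fixed. Since $\E\xi=0$, in $\E_i[x_kx_lf]$ we may replace $f$ by
\[
\tilde f(t_k,t_l)-\tilde f(0,t_l)-\tilde f(t_k,0)+\tilde f(0,0)=O\big(\min(1,t_k)\min(1,t_l)\big).
\]
Splitting at $|\xi|=n^{1/8}$ and using the Cauchy--Schwarz inequality, we find $\E[|\xi|\min(1,t)]\le n^{-7/8}+o(\sqrt{\eps/n})$. A projection of rank $m$ satisfies $\sum_{k,l}|P_{kl}|\le n\sqrt m$. So the $i$-th term is at most $Cm^{-1/2}(n^{-3/4}+o(\eps))$, and the sum is $O(n^{-1/4})+o(\sqrt n\,\eps)$.
\end{proof}

\subsubsection{Proof of \eqref{step3a}}
Put $g_i=\ell'(S_i^w)$. When $A_i,S_i^w\ge1/2$, Taylor's formula gives
\[
\log\frac{A_i}{S_i^w}=g_iV_i-\frac12g_i^2V_i^2+O(|V_i|^{2\rho}).
\]
Here $\sum_i\E|V_i|^{2\rho}\lesssim M^{1-\rho}\to0$. We have $|g_i-1|\lesssim W_i:=\min(1,|S_i^w-1|)$, and $\E_iW_i^2\lesssim\eps$ by \eqref{sum}. By \eqref{holder} we may replace $g_i^2$ by $1$. For the same reason, the martingale part of $\sum_i(g_i-1)V_i$ tends to zero in $L^2$. Its compensator is $o(s_n)$ by Lemma \ref{decor}, so we may replace $g_i$ by $1$ too.

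By \eqref{burk} below, $\E|\sum_i(V_i^2-\E_iV_i^2)|^\rho\lesssim\sum_im^{-\rho}\to0$. Since $\E_iV_i^2=2/m-2(1+D_i)/n$, Lemma \ref{profile} gives
\begin{equation}\label{Vvar}
\sum_i\E_iV_i^2=2\sum_i\Big(\frac1m-\frac1n\Big)+\oP(1)=\sigma_n^2+\oP(\sigma_n).
\end{equation}
In the last step the deterministic error is $O(1/M)$ if $p_0=p$. If $p_0<p$, it is $O(\log M)$, while $\sigma_n^2\asymp\log n$. This proves \eqref{step3a}.

\subsubsection{Proof of \eqref{step3b}}
Let $\theta\ne0$ and $\vartheta=\theta/s_n$, which is bounded. Put $K(x)=e^{\ii\vartheta x}-1-\ii\vartheta x$ and $\phi_i=\E_ie^{\ii\vartheta\zeta_i}=1+\E_iK(\zeta_i)$. We have $\E_i\zeta_i^2\lesssim1/m+\eps D_i$, and $\E\sum_i(1/m+\eps D_i)\lesssim s_n^2$. Hence
\begin{equation}\label{phis}
\max_i|\phi_i-1|=o(1),\qquad\sum_i|\phi_i-1|=O_{\PP}(1).
\end{equation}
We use twice the identity $K(x+y)=K(x)+K(y)+(e^{\ii\vartheta x}-1)(e^{\ii\vartheta y}-1)$. First, together with \eqref{Phi}, it gives
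\[
\sum_i|\E_iK(V_i+H_i)-\E_iK(\zeta_i)|\le\sum_i\big(\vartheta^2\Phi(w_i)^2+|\vartheta\Phi(w_i)|\,|\phi_i-1|\big)=\oP(1).
\]
Second, it gives
\[
\E_iK(V_i+H_i)=\E_iK(V_i)+\E_iK(H_i)+\ii\vartheta\,\E_i[V_i(e^{\ii\vartheta H_i}-1)]+O\big(\E_i[V_i^2\min(1,|H_i|)]\big).
\]
The last two terms sum to $o(1)$, by Lemma \ref{decor} and \eqref{holder}. The first term equals $-\vartheta^2\E_iV_i^2/2+O(m^{-\rho})$, which we sum by \eqref{Vvar}. The function $K/\vartheta^2$ is admissible, so \eqref{Fcond} applies to the second term. Thus $\sum_i(\phi_i-1)=\Lambda_n(\theta)+\oP(1)$. The sequence $\Lambda_n(\theta)$ is bounded by \eqref{nu}, and \eqref{phis} now gives
\[
\prod_i\phi_i=e^{\Lambda_n(\theta)}+\oP(1).
\]

We finish with the usual conditioning argument; see \cite{Jak}. Choose $c_0>0$ with $|e^{\Lambda_n(\theta)}|\ge2c_0$. Replace $\zeta_i$ by $0$, and $\phi_i$ by $1$, when $|\phi_0\cdots\phi_i|<c_0$. This event depends only on the first $i$ rows, and with probability tending to one no replacement occurs. After the replacement, $e^{\ii\vartheta\sum_i\zeta_i}/\prod_i\phi_i$ has mean one and is bounded by $1/c_0$. Bounded convergence gives \eqref{step3b}.

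\subsection{End game: The last rows}\label{end}
Only the case $p_0=n-M<p$ needs an argument, and then $\sigma_n^2\asymp\log n$. Lemma \ref{quad} gives $\E|S_i-1|\lesssim n^{-c}$, so $\sum_{p_0\le i<p}\log S_i=\oP(1)$. By Lemma \ref{flat} we may condition on $\bP_{p_0}$ being flat of rank $M$. Then $P_{i,kk}\le P_{p_0,kk}\le2M/n$ for all $i\ge p_0$.

Let $0\le\varphi_0\le1$ be a smooth function equal to $1$ on $[M^{-4},M^4]$ and to $0$ outside $[M^{-4}/2,2M^4]$, with three derivatives bounded by $M^C$. For $|\vartheta|\le1$ put $\varphi_\vartheta(u)=\varphi_0(u)u^{\ii\vartheta}$. If $A_{p_0},\dots,A_{i-1}>0$, then $\bP_i=\mathbf Q\mathbf Q^\top$, where $\mathbf Q$ has $m$ orthonormal columns and its rows satisfy $\|Q_k\|^2\le2M/n$. Thus $A_i=\|\sum_kx_kQ_k\|^2/m$. Replacing the $x_k$ one at a time by standard Gaussian variables changes $\E_i\varphi_\vartheta(A_i)$ by at most
\[
M^C\sum_k\|Q_k\|^{2\rho}\le M^{C'}n^{-\eta/2}.
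\]
Also $\PP(\chi_m^2/m\notin[M^{-4},M^4])\lesssim M^{-2}$, uniformly in $m\ge1$. Hence $\E_i\varphi_\vartheta(A_i)=\E(\chi_m^2/m)^{\ii\vartheta}+O(M^{-2})$. Since $\varphi_\vartheta(0)=0$, successive conditioning gives
\[
\E\prod_{p_0\le i<p}\varphi_\vartheta(A_i)=\prod_{p_0\le i<p}\E(\chi_m^2/m)^{\ii\vartheta}+O(M^{-1}).
\]
The case $\vartheta=0$ shows that $\prod_i\varphi_0(A_i)\to1$ in probability. In particular, $\PP(\det\bR>0)\to1$. The mean and the variance of $\log(\chi_m^2/m)$ are $O(1/m)$, and $\log M=o(\sigma_n)$. So for $\vartheta=\theta/\sigma_n$ the right side tends to $1$. Therefore $\sum_{p_0\le i<p}\log A_i=\oP(\sigma_n)$, and Theorem \ref{thm2} is proved. \qed

\subsection{Proof of Theorem \ref{thm1}}
Write $T(u)=\PP(\xi^2>u)$. The tail condition in \eqref{cond} is equivalent to $T(u)=o(u^{-3/2}\mathcal L(u)^{1/2})$. Like $\bR$, it is unchanged when $\xi$ is rescaled. We use the theorems of Karamata and Potter \cite[Section 1.5]{BGT}.

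\emph{Sufficiency.} The tail condition gives $\E|\xi|^{5/2}<\infty$, and we normalize $\E\xi^2=1$. By Karamata's theorem,
\begin{equation}\label{epsint}
\eps=\frac2n\int_0^nuT(u)\dd u+\int_n^\infty T(u)\dd u=o\big(n^{-1/2}\mathcal L(n)^{1/2}\big).
\end{equation}
Thus $n\eps^2=o(\sigma_n)$. By \eqref{nu}, we have $s_n\sim\sigma_n$, $a_n=\mu_n+o(\sigma_n)$ and $\Lambda_n(\theta)\to-\theta^2/2$. So Theorem \ref{thm2} gives \eqref{law}. This argument uses only $\mathcal L(n)\lesssim\sigma_n$, which holds for every sequence $p_n$ when $\mathcal L\equiv1$.

\emph{Necessity.} Assume \eqref{law}. By Lemma \ref{crude}, $\E|\xi|^{5/2}<\infty$ and $\E\xi=0$. Normalize $\E\xi^2=1$, so that Theorem \ref{thm2} applies. The function $e^{\Lambda_n}$ is the characteristic function of a centered law with bounded variance. Hence $(\log\det\bR-a_n)/s_n$ is tight, and all its subsequential limits have mean zero. By \eqref{law} and $\sigma_n\le s_n$, the same is true of $(\log\det\bR-\mu_n)/s_n$. Consequently
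\begin{equation}\label{contra}
\mu_n-a_n=o(s_n).
\end{equation}

Suppose that $n_0^{3/2}T(n_0)\ge c\mathcal L(n_0)^{1/2}$ for infinitely many $n_0$. We pass to P\'olya-type peaks of $T$. Since $u^{5/4}T(u)\to0$, for each such $n_0$ we can choose $n$ maximizing $n^{5/4}T(n)$ over the integers $n\ge n_0$. Along these $n$, Potter's bound and maximality give
\[
n^{3/2}T(n)\gtrsim\mathcal L(n)^{1/2},\qquad\int_n^\infty T(u)\dd u\lesssim nT(n).
\]
The first bound implies $n\eps^2\ge n^3T(n)^2\gtrsim\sigma_n\gtrsim1$, and so $n\eps^2\gtrsim s_n$. The second bound and the identity in \eqref{epsint} imply
\[
\eps\lesssim n\E\min(1,t^2)\lesssim n\E q^2+n^{-1}.
\]
As $\eps\gtrsim n^{-1/2}$, we get $n\E q^2\gtrsim\eps$. Since $-\log(1-u)-u\ge u^2/4$ on $[-1/2,1)$, it follows that $b_n\gtrsim n^3(\E q^2)^2\gtrsim n\eps^2$. Now \eqref{an} gives $\mu_n-a_n\gtrsim n\eps^2\gtrsim s_n$, which contradicts \eqref{contra}.

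The two special cases correspond to $\mathcal L\equiv1$ and $\mathcal L(u)=(\log u)^{1/2}$. \qed

\subsection{Proof of Theorem \ref{thm3}}
For $u>0$ we have $\PP(\tau>u)/\PP(t>1)\to u^{-\alpha/2}$. Karamata's theorem gives
\[
\frac{\E[t^2;t\le u]}{\PP(t>1)}\to\frac{\alpha\,u^{2-\alpha/2}}{4-\alpha},\qquad\frac{\E[t;t>u]}{\PP(t>1)}\to\frac{\alpha\,u^{1-\alpha/2}}{\alpha-2}.
\]
Hence $n\eps^2\asymp\lambda_n=n^{3-\alpha+o(1)}$. These limits also control the mass near $0$ and near $\infty$ of the measures $\log^2(1+u)\,\PP(\tau\in\mathrm du)/\PP(t>1)$. So these measures converge weakly to the finite measure $\frac\alpha2\log^2(1+u)\,u^{-1-\alpha/2}\dd u$ on $(0,\infty)$. By \eqref{qq}, for every continuous $F$ with $|F(x)|\le Cx^2$ on $(-\infty,1]$,
\begin{equation}\label{conv}
\lambda_n^{-1}\int F\dd\nu_n\to\int F\dd\nu^{(\alpha)},
\end{equation}
and the limit is finite. In particular, $\int x^2\dd\nu_n\sim\mathfrak v_\alpha\lambda_n$ and $\mu_n-a_n\sim b_n\sim\mathfrak b_\alpha\lambda_n$.

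In case (i), $s_n\to\infty$, so \eqref{nu} gives
\[
\Lambda_n(\theta)=-\frac{\theta^2}2\cdot\frac{\sigma_n^2+\mathfrak v_\alpha\lambda_n}{s_n^2}+o(1).
\]
The last ratio is bounded away from $0$ and $\infty$. The CLT follows by passing to subsequences along which it converges. If $\alpha>5/2$, then $\sqrt n\,\eps^2\log^4n\to0$, so the error in \eqref{an} is $o(s_n)$.

In case (ii), $\lambda_n\to\gamma^2c^2/2$, the sequence $s_n$ converges, and $a_n=\mu_n-b_n+o(1)$. The claim follows from Theorem \ref{thm2} and \eqref{conv}. \qed

\appendix
\section{Preliminary results}\label{appA}
We use two consequences of Burkholder's inequality for martingale differences $d_k$:
\begin{equation}\label{burk}
\Big\|\sum d_k\Big\|_r^2\le C_r\sum\|d_k\|_r^2\quad(r\ge2),\qquad\E\Big|\sum d_k\Big|^r\le C_r\sum\E|d_k|^r\quad(1<r\le2).
\end{equation}
We also use Talagrand's inequality \cite{Tal}: a convex $1$-Lipschitz function of independent variables in $[-K,K]$ differs from its median by more than $u$ with probability at most $4\exp(-u^2/(16K^2))$.

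\begin{proof}[Proof of Lemma \ref{quad}]
The first inequality in \eqref{burk} gives the bound for $\mathbf u^\top\bx$. Applied twice, it gives $\|V\|_{2\rho}^2\lesssim m^{-2}\sum_{k,l}P_{kl}^2=1/m$. The second inequality gives $\E|A-V-1|^\rho\lesssim m^{-\rho}\sum_kP_{kk}^\rho\le m^{1-\rho}$. The three moment bounds follow.

For the lower tail of $A$ we adapt the distance estimate of Tao and Vu \cite{TV}. Choose $K$ with $\PP(|\xi|\le K)\ge0.95$ and $\operatorname{Var}(\xi\mid|\xi|\le K)\ge0.9$. Let $I=\{k:|x_k|\le K\}$. Since $\sum_kP_{kk}^2\le m$, Hoeffding's inequality gives $\sum_{k\in I}P_{kk}\ge0.9m$ outside an event of probability $e^{-cm}$. Condition on such an $I$ and on the entries outside $I$. Then $\|\bP\bx\|$ is a convex $1$-Lipschitz function of bounded independent variables, with second moment at least $0.81m$. By Talagrand's inequality its median is at least $0.9\sqrt m-C$, and it falls below $\sqrt{m/2}$ with probability at most $Ce^{-cm}$.

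For the last bound, replace $x_k^2$ by $\min(x_k^2,K')$, where $\E\min(\xi^2,K')\ge7/8$, and apply Hoeffding's inequality.
\end{proof}

\begin{lemma}\label{crude}
For an arbitrary law of $\xi$, \eqref{law} implies $\E|\xi|^{5/2}<\infty$ and $\E\xi=0$.
\end{lemma}
\begin{proof}
Let $\mathbf e=n^{-1/2}(1,\dots,1)^\top$, $\bar\by_i=\by_i-(\mathbf e^\top\by_i)\mathbf e$ and $\varkappa_n=\E\|\bar\by_1\|^2\le1$. By exchangeability, $\E\bar\by_1\bar\by_1^\top=\varkappa_n(\mathbf I-\mathbf e\mathbf e^\top)/(n-1)$. For $0\le i\le p-2$ put
\[
W_i=\Big(\frac{n-1}{n-1-i}\Big)^{1/2}\operatorname{dist}\big(\bar\by_{i+1},\operatorname{span}(\bar\by_1,\dots,\bar\by_i)\big)
\]
if $\bar\by_1,\dots,\bar\by_i$ are linearly independent, and $W_i=0$ otherwise. Then $\E_iW_i^2\le\varkappa_n$. Expanding the exterior product and using $\mathbf e\wedge\mathbf e=0$, we get
\[
\sqrt{\det\bR}=\Big\|\bigwedge_i\by_i\Big\|\le\Big\|\bigwedge_i\bar\by_i\Big\|+\sum_j\Big\|\bigwedge_{i\ne j}\bar\by_i\Big\|.
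\]
Hence $\E\sqrt{\det\bR}\le(p+1)\E\|\bar\by_1\wedge\dots\wedge\bar\by_{p-1}\|\le n^Ce^{\mu_n/2}\,\E\prod_iW_i$, by \eqref{stirling}. On the other hand, \eqref{law} gives $\PP(\det\bR\ge e^{\mu_n})\to1/2$. Therefore
\begin{equation}\label{lower}
\E\prod_iW_i\ge n^{-C}.
\end{equation}
Since $\E\prod_iW_i^2\le\varkappa_n^{p-1}$, this already gives $\varkappa_n\to1$.

Say that a row $\by$ has a \emph{peak} at $k$ if $y_k^2\ge0.99$. Let $\mathfrak p_n$ be the probability that a row has a peak, and let $J_i$ count the distinct peak positions in the first $i$ rows. Two rows with a common peak satisfy $\min_\pm\|\by\pm\by'\|\le0.2$. So, for $i\le n/2-1$, we have $W_i\le0.29$ with conditional probability at least $\mathfrak p_nJ_i/n$. The identity $2W=1+W^2-(1-W)^2$ then gives
\[
\E_iW_i\le1-\frac{\mathfrak p_nJ_i}{4n}.
\]
Let $i_0=\lfloor p/4\rfloor$. The variable $J_{i_0}$ stochastically dominates a binomial variable with parameters $i_0$ and $\mathfrak p_n/2$. Hence $\PP(J_{i_0}<i_0\mathfrak p_n/4)\le e^{-cn\mathfrak p_n}$. On this event we use the Cauchy--Schwarz inequality. On its complement we use the last display for $i_0\le i<2i_0$, and $\E_iW_i\le1$ for the other $i$. We obtain $\E\prod_iW_i\le2e^{-cn\mathfrak p_n^2}$. By \eqref{lower}, $\mathfrak p_n\le n^{-1/3}$ for all large $n$.

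Now put $U(v)=\E\min(\xi^2,v^2)$ and $n=\lfloor v^2/(200U(v))\rfloor$, which tends to infinity with $v$. By Markov's inequality, $\sum_{l=2}^n\min(x_l^2,v^2)\le v^2/100$ with probability at least $1/2$. If in addition $|x_1|>v$, the row has a peak at $1$. Thus
\[
n\,\PP(|\xi|>v)\le2\mathfrak p_n\le2n^{-1/3}.
\]
Since $U'(v)=2v\PP(|\xi|>v)$ almost everywhere, it follows that $vU'(v)/U(v)\to0$. So $U(v)=v^{o(1)}$, $n=v^{2-o(1)}$ and $\PP(|\xi|>v)\le v^{-8/3+o(1)}$. This proves the moment bound. Finally, the law of large numbers gives $\varkappa_n\to1-(\E\xi)^2/\E\xi^2$, so $\E\xi=0$.
\end{proof}

\section{Diagonals of the projection matrices}\label{appB}
This appendix proves Lemma \ref{profile}, under the hypotheses of Theorem \ref{thm2}. For deterministic $c_j$, $a\ge0$ and $d\le n$ we have
\begin{equation}\label{exch}
\E\Bigg(\frac{\sum_{j\le d}c_jt_j}{\max(a+\sum_{j\le d}t_j,\,1/2)}\Bigg)^2\le\frac{4\eps}n\sum_jc_j^2+4\Big(\frac1n\sum_jc_j\Big)^2 .
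\end{equation}
Indeed, the fraction equals $\sum_jc_j\pi_j$ for exchangeable variables with $0\le\pi_j\le\min(1,2t_j)$. Its second moment is at most $\E\pi_1^2\sum_jc_j^2+\E[\pi_1\pi_2](\sum_jc_j)^2$.

\subsection{Comparison with the column norms}
The case $i=0$ is trivial, so let $1\le i<p_0$. Let $\mathbf v$ be the first column of the top $i\times n$ block of $\mathbf X$, and let $\mathbf B$ consist of the other $n-1$ columns. From now on $t_j=v_j^2/n$ and $\tau_j=t_j-1/n$. Put
\[
r=\frac1{w_{i,1}},\qquad\tilde r=\frac mn+\sum_{j\le i}t_j=1+\sum_{j\le i}\tau_j,\qquad\hat r=\max(\tilde r,1/2).
\]
Let $mA_j'$ be the squared distance from the $j$-th row of $\mathbf B$ to the span of its other rows, and let $(n-1)S_j'$ be the squared norm of that row. Let $\mathcal E$ be the event that $\mathbf B$ has rank $i$ and $A_j'\ge1/2$ for all $j$. It holds with high probability, by Lemmas \ref{quad} and \ref{flat} with $n-1$ in place of $n$.

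On $\mathcal E$ put $\mathbf G=(\mathbf B\mathbf B^\top)^{-1}$, so that $mG_{jj}=1/A_j'$. Off $\mathcal E$ put $\mathbf G=0$. As in \cite{BPZ,HP,LLXZ}, we use the Sherman--Morrison formula $1/P_{i,11}=1+\mathbf v^\top\mathbf G\mathbf v$. It shows that, with high probability,
\[
r=\tilde r+\delta_1+\delta_2,\qquad\delta_1=\sum_jc_jt_j,\qquad\delta_2=\frac mn\sum_{j\ne l}G_{jl}v_jv_l,
\]
where $c_j=1/\max(A_j',1/2)-1\in[-1,1]$. Both $(c_j)$ and $\mathbf G$ are independent of $\mathbf v$. Put $\bar c=n^{-1}\sum_jc_j$ and $\delta=(\delta_1+\delta_2)/\hat r$.

We first bound $\delta_2$. Project rows $j$ and $l$ of $\mathbf B$ onto the orthogonal complement of the other rows, and let $\Gamma$ be the Gram matrix of the two projections. On $\mathcal E$, this complement has dimension $m+1$, $G_{jl}=-\Gamma_{12}/\det\Gamma$, and $\det\Gamma\ge m^2A_j'A_l'\ge m^2/4$. Given the other rows, the second moment of $\Gamma_{12}$ equals the dimension of the complement. Hence
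\begin{equation}\label{d2}
\E G_{jl}^2\lesssim m^{-3},\qquad\E\delta_2^2\lesssim1/m.
\end{equation}

To bound $\delta_1$, we compare $c_j$ with $c_j^0=1/\max(S_j',1/2)-1$. These variables are independent. Since $\E S_j'=1$, \eqref{sum} gives
\[
|\E c_j^0|+\E(c_j^0)^2\lesssim\E\omega(S_j'-1)\lesssim\eps.
\]
The variable $A_j'$ is the normalized quadratic form of a projection which, with high probability, is flat of rank $m$ in $\mathbb R^{n-1}$. Split it as $A_j'=S^w+V$, with the convention made after Lemma \ref{flat}. With high probability,
\[
|c_j-c_j^0|\le2|S^w-S_j'|/S_j'+4|V|.
\]
Let $D'$ be the value of $\E D_{i-1}$ when $n$ is replaced by $n-1$. Apply \eqref{exch} with the coefficients $z_k$, which sum to zero, and use $\eps_{n-1}\asymp\eps_n$. This gives $\E(c_j-c_j^0)^2\lesssim\eps D'+1/m$. Since $D'\le1$, we conclude that
\[
\E c_j^2\lesssim\eps+1/m,\qquad\E\bar c^2\lesssim\eps^2+\eps D'+1/m .
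\]
Apply \eqref{exch} again, now conditionally on $\mathbf B$, and add \eqref{d2}. The result is $\E\delta^2\lesssim\eps^2+\eps D'+1/m$.

With high probability $\tilde r=\hat r$ and $|1/r-1/\hat r|=|\delta|/r\le2|\delta|$. Also $\E(1/\hat r-1)^2\lesssim\eps$ by \eqref{sum}. The columns are exchangeable, so the bound $D'\le1$ gives
\[
\E D_i=\E(1/r-1)^2\lesssim\eps+1/m.
\]
This is the first assertion of the lemma. Applied to $(n-1,i-1)$, which has the same value of $m$, it gives $D'\lesssim\eps+1/m$. The preceding bounds therefore improve to
\begin{equation}\label{boot}
\E\bar c^2+\E\delta^2\lesssim\eps^2+1/m.
\end{equation}

\subsection{Averages of a test function}
Extend $\psi$ to $\mathbb R$ so that it is bounded together with its first four derivatives. With high probability $r=\tilde r(1+\delta)$ and $r,\tilde r\ge1/2$. On this event
\begin{equation}\label{lin}
|\psi(r)-\psi(\tilde r)-\psi'(\tilde r)(\delta_1+\delta_2)|\lesssim\delta^2 .
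\end{equation}
This follows from Taylor's formula if $|\delta|\le1/2$, and otherwise from the boundedness of $\psi(u)$ and $u\psi'(u)$. On the exceptional event the left side is $O(1+|\delta|)$, so its contribution to the expectation is negligible.

We have $\hat r|\psi'(\tilde r)|\lesssim\min(1,|\tilde r-1|)$, whose second moment is $O(\eps)$ by \eqref{sum}. The Cauchy--Schwarz inequality, with \eqref{d2}, \eqref{boot} and \eqref{lin}, gives
\begin{equation}\label{L1}
\E|\psi(r)-\psi(\tilde r)|\lesssim\eps^{3/2}+\sqrt{\eps/m}+1/m,\qquad\E|\psi'(\tilde r)\delta_2|\lesssim\sqrt{\eps/m}.
\end{equation}
The term with $\delta_1$ has a smaller mean. By independence,
\[
\E[\psi'(\tilde r)\delta_1]=\E\bar c\cdot\big(\E\psi'(\tilde r)+n\E[\tau_1\psi'(\tilde r)]\big).
\]
Since $\psi'(1)=0$ and $\E\tilde r=1$, we have $|\E\psi'(\tilde r)|\lesssim\E\omega(\tilde r-1)\lesssim\eps$. Subtracting $\psi'(\tilde r-\tau_1)$, which is independent of $\tau_1$, we get $n|\E[\tau_1\psi'(\tilde r)]|\lesssim n\E\omega(\tau)\lesssim\eps$. Together with \eqref{boot}--\eqref{L1}, this proves
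\begin{equation}\label{meandiff}
|\E\psi(r)-\E\psi(\tilde r)|\lesssim\eps^2+\sqrt{\eps/m}+1/m.
\end{equation}

Let $Lg(u)=\E g(u+\tau)-g(u)$. Two applications of \eqref{taylor} give $\|L^2\psi\|_\infty\lesssim\eps^2/n^2$. Telescoping as in \eqref{tele}, we obtain
\begin{equation}\label{last}
\E\psi(\tilde r)=i\,\E\psi(1+\tau)+O(\eps^2).
\end{equation}
The bound on $|\E\Delta_i|$ follows from \eqref{meandiff} and \eqref{last}. Finally, the variables $\psi(\tilde r)$ attached to the $n$ columns are independent and have variance $O(\eps)$. Their average is thus within $O(\sqrt{\eps/n})$ of its mean in $L^1$. Combining this with \eqref{L1} and \eqref{last} gives the bound on $\E|\Delta_i|$. \qed

\end{document}
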